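\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Generalized BRST quantization and the necessity\\ of a physical scalar in massive Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marnelius and Sogami quantized the free massive vector field with a BRST charge that is not nilpotent. They suggested that their method might lead to a renormalizable massive Yang-Mills theory without a physical scalar. We prove that in perturbation theory it cannot, and that no other choice of charges can. In any power-counting renormalizable theory with real simple poles, a physical state condition that has nonnegative norms and is preserved by scattering forces all physical $n$-particle tree amplitudes to be $O(E^{4-n})$ at wide angles. This is the tree unitarity that Cornwall, Levin and Tiktopoulos argued for heuristically. The proof uses no Ward identity, no nilpotency and no particular set of ghosts. For Yang-Mills fields with arbitrary masses, scalars and ghosts it implies that there is a physical scalar of positive norm. In Feynman type gauges with stable particles, the Higgs sum rule follows from the existence of any invariant nonnegative subspace containing the vector bosons.
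\end{abstract}

\section{Introduction}

Massive Yang-Mills theory is a system with second class constraints. A covariant quantization with well behaved propagators needs an indefinite metric, together with a rule that selects the physical states. It is an old question whether some Lagrangian and some rule give a renormalizable and unitary theory with no physical scalar. Three kinds of negative evidence are known.

1) One may test a given model with a given rule. The Curci-Ferrari model \cite{CF} is renormalizable, but its BRST invariant states include states of negative norm \cite{Oj,BSNW}, and its unphysical modes fail to cancel in the lowest order cuts \cite{Hurth,Kondo}.

2) One may fix the rule and vary the interaction. This has been done for the nilpotent charge of the St\"uckelberg model, with one scalar and one ghost pair for each vector field \cite{Hurth,Scharf,DS}. The result closest to ours is that of D\"utsch and Schroer \cite{DS}. They show that a renormalizable self-interaction whose $S$-matrix preserves the kernel of this charge requires a Higgs particle.

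3) One may impose tree unitarity, the bound $O(E^{4-n})$ on the $n$-particle tree amplitudes at wide angles. This leads to spontaneously broken gauge theories \cite{LS,CLT}; see \cite{JKZ,Trott} for recent treatments. Here the bound is an assumption, supported in \cite{CLT} by a heuristic argument from renormalizability. In gauge theories it follows from the Ward identities. It does not follow from renormalizability alone, as the Curci-Ferrari model and quadratic gravity \cite{AII} show.

These results leave room for new ghosts combined with a new rule, and Marnelius and Sogami \cite{MS} proposed just that. Their charge satisfies
\begin{equation}\label{Q}
Q=\delta+\delta^\dagger,\qquad \delta^2=0,\qquad Q^2\neq0,
\end{equation}
and their physical states obey
\begin{equation}\label{ph}
\delta|ph\rangle=\delta^\dagger|ph\rangle=0 .
\end{equation}
This is stronger than the condition $Q|ph\rangle=0$ that fails in \cite{Oj}. Their main result is an effective Lagrangian for the free massive vector field, with one extra scalar and two ghost pairs. They asked whether it has a consistent renormalizable Yang-Mills extension, and named the Curci-Ferrari model with additional scalars as a candidate.

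We answer this question for all choices of charges at once. We use only the two requirements that Kugo and Ojima \cite{KO} place on a physical subspace: it is preserved by the dynamics, and it has no negative norms. Physical matrix elements are then bounded by eigenvalues of the covariant scattering matrix, and these eigenvalues obey ordinary power counting.

Section 2 isolates this mechanism in a finite dimensional example. In section 3 we derive tree unitarity for any number of particles and any field content (Theorem 1). In section 4 we apply it to massive Yang-Mills fields and exhibit the physical scalar (Theorem 2). Section 5 treats subspaces that are not defined by charges at all (Theorem 3). Section 6 gives the consequences for \eqref{ph} and the limits of the results.

\section{A simple example}

Consider $\mathbb C^3$ with basis $e_+,e_0,e_-$ and nonzero inner products $\ip{e_+}{e_-}=\ip{e_0}{e_0}=1$. Let a scattering be described by the Hermitian operator
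\begin{equation}
Ke_+=e_0,\qquad Ke_0=e_-,\qquad Ke_-=0 .
\end{equation}
Its matrix is independent of the energy, like that of a renormalizable amplitude in a covariant basis. The state
\begin{equation}
\psi=\gamma e_++\tfrac12e_0+\tfrac{3}{8\gamma}e_-
\end{equation}
has unit norm and a large component when $\gamma$ is large, like a longitudinal polarization vector. One finds
\begin{equation}
\ip{\psi}{K\psi}=\gamma,\qquad \ip{\psi}{K^2\psi}=\gamma^2,\qquad \ip{\psi}{K^3\psi}=0 .
\end{equation}
The amplitude thus grows with $\gamma$. The unwanted part of the scattered state, $\chi=K\psi-\gamma\psi$, is orthogonal to $\psi$ and has zero norm. So the ghosts cancel after one scattering. However, $\ip{\chi}{K\chi}=-\gamma^3$, and therefore $\chi$ and $K\chi$ span an indefinite space. No invariant nonnegative subspace contains $\psi$.

The reason is that the amplitude exceeds the eigenvalues of $K$, which here vanish. This is an instance of a general fact, a finite dimensional form of a theorem of Krein and Lax \cite{KL}. We write $\|\psi\|^2=\ip{\psi}{\psi}$ for vectors of a nonnegative subspace, and $r(A)$ for the largest modulus of an eigenvalue of $A$.

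\begin{lemma}
Let $H,H'$ be finite dimensional spaces with nondegenerate Hermitian forms, and let $V\subset H$ and $V'\subset H'$ be nonnegative subspaces. If $K:H\to H'$ satisfies $KV\subset V'$ and $K^\dagger V'\subset V$, then
\begin{equation}\label{lem}
|\ip{\chi}{K\psi}|\le r(K^\dagger K)^{1/2}\,\|\chi\|\,\|\psi\|,\qquad \psi\in V,\ \chi\in V' .
\end{equation}
\end{lemma}

\begin{proof}
By the Schwarz inequality, the zero norm vectors of $V$ form a subspace $V_0$ orthogonal to $V$, and likewise for $V'$. For $\psi\in V_0$ we have $\|K\psi\|^2=\ip{\psi}{K^\dagger K\psi}=0$. Hence $K$, and similarly $K^\dagger$, induce maps between the Hilbert spaces $V/V_0$ and $V'/V_0'$, and these maps are adjoint to each other. The squared norm of the first is an eigenvalue of the operator induced by $K^\dagger K$ on $V/V_0$. It is therefore an eigenvalue of $K^\dagger K$.
\end{proof}

The right-hand side of \eqref{lem} can be estimated without knowing $V$. By Newton's identities, bounds on $\operatorname{tr}A^j$ for $1\le j\le\dim H$ bound the coefficients of the characteristic polynomial of $A$, and hence bound $r(A)$. In such traces the large polarization vectors will disappear.

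\section{Tree amplitudes of renormalizable theories}

We use the metric $(-+++)$ in four dimensions. Consider a Hermitian, Poincar\'e invariant Lagrangian for finitely many field components $\Phi_i$. They may be commuting or anticommuting and may have any spin. Each has a dimension $d_i$, and a derivative has dimension one. By \emph{renormalizable} we mean the following.

\begin{itemize}
\item[(R1)] The interaction is a polynomial whose terms are at least cubic in the fields and have dimension at most four.
\item[(R2)] There are distinct masses $M_1,\dots,M_L\ge0$ and polynomials $R_{ij}$ such that the propagators are
\begin{equation}\label{prop}
\Delta_{ij}(p)=\frac{R_{ij}(p)}{\prod_{r=1}^L(p^2+M_r^2)},\qquad \deg R_{ij}\le 2L+d_i+d_j-4 .
\end{equation}
\end{itemize}
This covers the Curci-Ferrari model in all gauges $\xi\ge0$, with or without its auxiliary field, and all renormalizable interactions among the fields of \cite{MS}. Mixed propagators and higher derivatives are allowed.

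The one-particle states of momentum $p$, with $p^2=-M_r^2$, form a finite dimensional space $\mathfrak h(p)$ with a nondegenerate Hermitian form. In a basis with norms $\eta_\alpha=\pm1$, the wave functions $u_i^\alpha=\langle0|\Phi_i|p,\alpha\rangle$ and $\bar u_j^\alpha=\langle p,\alpha|\Phi_j|0\rangle$ reproduce the residue of the propagator:
\begin{equation}\label{compl}
\sum_\alpha\eta_\alpha u_i^\alpha\bar u_j^\alpha=\frac{R_{ij}(p)}{\prod_{r'\neq r}(M_{r'}^2-M_r^2)} .
\end{equation}
For a configuration $p=(p_1,\dots,p_l)$ of distinct on-shell momenta, put $\cH(p)=\bigotimes_i\mathfrak h(p_i)$. If $p$ and $p'$ have the same total momentum, the connected tree amplitude is a map $T(p',p):\cH(p)\to\cH(p')$. It is the amputated tree function $\Gamma_{i_1\dots i_n}$ contracted with wave functions. We use it only where no internal line is on shell. There the Hermiticity of the Lagrangian gives $T(p,p')=T(p',p)^\dagger$.

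A \emph{consistent physical state condition} is a choice of subspaces $V(p)\subset\cH(p)$ such that
\begin{itemize}
\item[(P1)] each $V(p)$ is nonnegative;
\item[(P2)] $T(p',p)V(p)\subset V(p')$.
\end{itemize}

Every consistent BRST-like scheme provides such subspaces. On asymptotic states, a translation invariant bilinear charge has the form $\int a^\dagger(p)q(p)a(p)$, so it acts within each $\cH(p)$. Take any set of such charges: $Q$ alone, $Q$ and an anti-BRST charge, or $\delta$ and $\delta^\dagger$. Their common kernel consists of the wave functions with values in certain subspaces $V(p)$, and these wave functions may be multiplied by arbitrary functions of the momenta. Absence of negative norms then gives (P1). Invariance under $S$ gives (P2), because at generic momenta only the connected amplitude contributes, and its lowest order is $T$. If the subspaces receive corrections in the coupling, $V(p)$ denotes their lowest order.

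It is enough that (P1) and (P2) hold outside sets of measure zero. The bound below then holds almost everywhere, and extends by continuity to continuous families of physical states.

We now specify the high energy limit. In the centre of mass frame, a configuration with total energy $E$ and squared masses $\sigma=(\sigma_1,\dots,\sigma_l)$ can be written
\begin{equation}\label{kin}
p_i(\sigma)=\Big(\sqrt{\lambda^2E^2\vec k_i^{\,2}+\sigma_i}\,,\ \lambda E\vec k_i\Big),\qquad \sum_i\vec k_i=0,\qquad\sum_i|\vec k_i|=1 ,
\end{equation}
where $\lambda$ is fixed by $\sum_ip_i^0=E$. We parametrize $p'$ in the same way. Let there be $l\ge2$ incoming and $l'\ge2$ outgoing particles, and put $n=l+l'$. By \emph{wide angles} we mean that $(\vec k,\vec k')$ stays in a compact set with two properties. No $\vec k_i$ or $\vec k_j'$ vanishes. At zero masses, $q^2\ne0$ for every sum $q$ of between $2$ and $n-2$ of the vectors $p_i,-p_j'$.

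\begin{theorem}
In a renormalizable theory with a consistent physical state condition, at wide angles and large $E$,
\begin{equation}\label{tu}
|\ip{\chi}{T(p',p)\psi}|\le CE^{4-n}\,\|\chi\|\,\|\psi\|,\qquad\psi\in V(p),\ \chi\in V(p') .
\end{equation}
The constant $C$ depends only on the Lagrangian, on $n$ and on the compact set.
\end{theorem}

\begin{proof}
A single residue \eqref{compl} may be large, like $p_\mu p_\nu/m^2$. Such terms cancel only between different mass shells, so we treat all masses together. Fix $E,\vec k,\vec k'$ and put
\begin{equation}
H=\bigoplus_\sigma\cH(p(\sigma)),\qquad H'=\bigoplus_{\sigma'}\cH(p'(\sigma')),
\end{equation}
where each $\sigma_i$ and $\sigma_j'$ runs over $M_1^2,\dots,M_L^2$. The dimensions of these spaces are independent of $E$. Let $K:H\to H'$ have the blocks $T(p'(\sigma'),p(\sigma))$. By (P1) and (P2), the Lemma applies to $K$ and the direct sums of the physical subspaces. It therefore suffices to prove
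\begin{equation}\label{tr}
|\operatorname{tr}(K^\dagger K)^j|\le C_jE^{2j(4-n)},\qquad j=1,2,\dots
\end{equation}
These traces are Lorentz invariant. We may thus compute them in the centre of mass frame, even if the subspaces $V(p)$ are not covariant.

The equation for $\lambda$ reads $\sum_i(\lambda^2\vec k_i^{\,2}+\sigma_i/E^2)^{1/2}=1$. At $\sigma=0$, $\lambda=1$, its left-hand side has $\lambda$-derivative $1$. By the implicit function theorem there is an $\varepsilon>0$ such that the $p_i/E$ are bounded analytic functions of the variables $\sigma_j/E^2$ for complex $|\sigma_j|\le\varepsilon E^2$. The same holds for $p'$.

For small enough $\varepsilon$ and large $E$, the wide angle condition gives $|q^2+M_r^2|\ge cE^2$ on every internal line throughout this polydisc. An internal propagator is then $O(E^{d_i+d_j-4})$. A vertex is $O(E^{4-\sum d})$, with the sum taken over its legs. A tree has one more vertex than internal lines, so $\Gamma$ is analytic in the polydisc and
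\begin{equation}\label{pc}
|\Gamma_{i_1\dots i_n}|\le CE^{4-d_{i_1}-\dots-d_{i_n}} .
\end{equation}

By \eqref{compl}, the trace in \eqref{tr} is a finite sum over field indices of products of $2j$ functions $\Gamma$, joined by $jn$ residues. Any signs from anticommuting fields depend only on the field indices. Each of the $jn$ connecting lines is summed over its mass. Apart from the denominator in \eqref{compl}, the summand depends on this mass only through the momenta, and hence analytically. For an analytic function $F$,
\begin{equation}\label{res}
\sum_r\frac{F(M_r^2)}{\prod_{r'\ne r}(M_{r'}^2-M_r^2)}=-\frac1{2\pi i}\oint_{|\sigma|=\varepsilon E^2}\frac{F(\sigma)\,d\sigma}{\prod_r(M_r^2-\sigma)} .
\end{equation}
Apply this to every connecting line. A line joining the indices $i$ and $i'$ then contributes at most a constant times
\begin{equation}
E^2\cdot E^{-2L}\cdot E^{2L+d_i+d_{i'}-4}=E^{d_i+d_{i'}-2}.
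\end{equation}
The dimensions $d_i$ cancel against those in \eqref{pc}, and what remains is $E^{8j-2jn}$. This proves \eqref{tr}.
\end{proof}

\section{Application to massive Yang-Mills fields}

Consider a renormalizable theory with Hermitian vector fields $A^a_\mu$ of dimension one. Let the coefficient of $\eta_{\mu\nu}$ in their propagator be $\delta_{ab}/(p^2+m_a^2)$, with $m_a>0$, and let their cubic self-interaction be
\begin{equation}\label{L3}
-f_{abc}\,\partial_\mu A^a_\nu A^{b\mu}A^{c\nu}+h_{abc}\,(\partial\cdot A^a)\,A^b\cdot A^c .
\end{equation}
Here $f$ is real, totally antisymmetric and not zero. The other fields are spinors, and scalars of dimension at least one, in any number and with any statistics and metric. The coefficients $h$, the gauge fixing terms, the $A^4$ terms and all remaining couplings are arbitrary. We call this a \emph{massive Yang-Mills model}.

By Lorentz invariance, the free fields split as $A^a_\mu=U^a_\mu+\partial_\mu\theta^a$. The $U^a$ are Proca fields, uncorrelated with the scalars $\theta^a$ and with all other fields. We call the quanta of $U^a$ vector bosons. They should be physical, also in the presence of other particles:
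\begin{itemize}
\item[(P3)] $V(p)$ contains all products of vector boson states. Contracting the first factor of a vector in $V(p_1,p_2)$ with a vector boson state gives a vector in $V(p_2)$.
\end{itemize}
This holds whenever the charges commute with the $U^a$, as they do in \cite{MS}.

Let $\mathfrak s_r$ be the space of commuting spin zero states of mass $M_r$, including the quanta of $\theta^a$. Lorentz transformations identify these spaces at different momenta. Each is the complexification of a real space with a nondegenerate symmetric form, in general indefinite.

Take two vector bosons of colours $a,b$, with incoming momenta $p_1,p_2$ and polarizations $\eps_1,\eps_2$. Put $q=p_1+p_2$. The first term of \eqref{L3} produces the current $if_{abe}J_{12}$, where
\begin{equation}\label{J}
\begin{split}
J_{12}&=(\eps_1\cdot\eps_2)(p_1-p_2)+2(p_2\cdot\eps_1)\eps_2-2(p_1\cdot\eps_2)\eps_1,\\
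q\cdot J_{12}&=(m_b^2-m_a^2)\,\eps_1\cdot\eps_2 .
\end{split}
\end{equation}
The second term produces a current proportional to $(\eps_1\cdot\eps_2)q$. By (R1), the only vertex with one scalar $\phi$ and two vector fields is of the form $\phi A^a\cdot A^b$. Hence the coupling of the two bosons to $X\in\mathfrak s_r$ is
\begin{equation}
\ip{X}{g^r_{ab}}\,\eps_1\cdot\eps_2
\end{equation}
for certain real vectors $g^r_{ab}=g^r_{ba}\in\mathfrak s_r$. Define
\begin{equation}\label{kappa}
\kappa_{ab}=\sum_ef_{abe}^2\left[2m_a^2+2m_b^2-3m_e^2+\frac{(m_a^2-m_b^2)^2}{m_e^2}\right].
\end{equation}

\begin{theorem}
If a massive Yang-Mills model has a physical state condition satisfying {\rm(P1)--(P3)}, then
\begin{equation}\label{sum}
\sum_r\Big(\ip{g^r_{aa}}{g^r_{bb}}-\ip{g^r_{ab}}{g^r_{ab}}\Big)=\kappa_{ab},\qquad a\ne b .
\end{equation}
Moreover, there is a physical one-particle state of spin zero and positive norm that couples to two vector bosons.
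\end{theorem}

For positive metric, \eqref{sum} is the known sum rule that follows when tree unitarity is assumed \cite{LS,CLT,GHW}. We derive it again because the metric is now indefinite. The sum rule alone does not prove the theorem, since unphysical scalars might saturate it. The third step below excludes this.

\begin{proof}
\emph{Step 1: the sum rule.} Spinors and anticommuting fields are not exchanged in the tree amplitude of four vector bosons. With all momenta incoming and colours $a_1,\dots,a_4$, this amplitude is
\begin{equation}\label{amp}
\begin{split}
\cM={}&-\sum_ef_{a_1a_2e}f_{a_3a_4e}N^e_{12|34}+(\eps_1\cdot\eps_2)(\eps_3\cdot\eps_4)\,\rho_{a_1a_2,a_3a_4}(-q^2)\\
&+(2\leftrightarrow3)+(2\leftrightarrow4),
\end{split}
\end{equation}
plus a multiple of $\det(\eps_1,\eps_2,\eps_3,\eps_4)$. Here
\begin{align}
N^e_{12|34}&=\frac{J_{12}\cdot J_{34}+(q\cdot J_{12})(q\cdot J_{34})/m_e^2}{q^2+m_e^2}
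+(\eps_1\cdot\eps_3)(\eps_2\cdot\eps_4)-(\eps_1\cdot\eps_4)(\eps_2\cdot\eps_3),\label{N}\\
\rho_{ab,cd}(s)&=\text{polynomial}+\sum_r\frac{\ip{g^r_{ab}}{g^r_{cd}}}{M_r^2-s}.\label{rho}
\end{align}
The terms with $N$ make up the amplitude $\cM_P$ of the Lagrangian $-\frac14F^a_{\mu\nu}F^{a\mu\nu}-\frac12m_a^2A^a\cdot A^a$. By \eqref{J}, the $h$-terms, the spin zero exchanges and the remaining quartic terms all go into $\rho$.

Take the colours $(a,b,a,b)$ with $a\neq b$, and longitudinal polarizations. The determinant then vanishes. Write $\eps_i=(p_i+w_i)/m_i$, where $w_i=O(E^{-1})$ and $w_i\cdot p_i=m_i^2$. Put
\[
\Sigma=m_a^2+m_b^2,\qquad x=p_1\cdot p_2,\qquad y=p_1\cdot p_4,\qquad z=x+y=t/2,
\]
where $t=-(p_1+p_3)^2$. Then $p_1\cdot p_3=m_a^2-z$, $p_2\cdot p_4=m_b^2-z$ and $q^2=2x-\Sigma$. Let
\[
W_s=w_1\cdot p_2+w_2\cdot p_1+w_3\cdot p_4+w_4\cdot p_3 ,
\]
and let $W_t$ and $W_u$ follow from $W_s$ by $2\leftrightarrow3$ and $2\leftrightarrow4$. Momentum conservation gives $W_s+W_t+W_u=-2\Sigma$. From \eqref{J},
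\[
m_am_bJ_{12}=-x\,[\,p_1-p_2+2(w_1-w_2)\,]+(w_1\cdot p_2-w_2\cdot p_1)\,q+O(E^{-1}).
\]
Note that $q\cdot(p_1-p_2)$ and $q\cdot(p_3-p_4)$ are $O(1)$. With $\Theta_e=(m_a^2-m_b^2)^2/m_e^2$, we obtain at fixed angle
\begin{align*}
m_a^2m_b^2N^e_{12|34}={}&\frac{x^2\,[\,\Sigma-2y-2z-\Theta_e+2W_t-2W_u\,]}{2x-\Sigma+m_e^2}\\
&+z^2-y^2-\Sigma z-zW_t-yW_u+O(1)\\
={}&\tfrac12(m_e^2-\Sigma)(y+z)+\tfrac12(\Sigma-\Theta_e)x-\Sigma z-yW_t-zW_u+O(1).
\end{align*}
The term $(2\leftrightarrow4)$ has the same colour factor and follows by $x\leftrightarrow y$, $W_u\to W_s$. The term $(2\leftrightarrow3)$ has colour factor zero. In the sum, the $W$-terms cancel the terms $-\Sigma z$, and
\begin{equation}\label{MP}
\cM_P=\frac{\kappa_{ab}\,t}{4m_a^2m_b^2}+O(1).
\end{equation}

Suppose the polynomial parts of $\rho_{ab,ab}$ and $\rho_{aa,bb}$ are not both zero, and let $j\ge0$ be their largest degree. They contribute a leading term $c_1(x^{j+2}+y^{j+2})+c_2(x+y)^{j+2}$ with $(c_1,c_2)\ne(0,0)$. At generic angles this grows at least as $E^4$, which contradicts Theorem 1. So the polynomial parts vanish, and \eqref{rho} gives
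\begin{equation}\label{Mfull}
\cM=\frac{t}{4m_a^2m_b^2}\Big[\kappa_{ab}+\sum_r\Big(\ip{g^r_{ab}}{g^r_{ab}}-\ip{g^r_{aa}}{g^r_{bb}}\Big)\Big]+O(1).
\end{equation}
Theorem 1 now implies \eqref{sum}.

\emph{Step 2: some $\kappa_{ab}$ is positive.} Symmetrizing in $b$ and $e$ gives
\begin{equation}\label{ric}
\sum_b\frac{\kappa_{ab}}{m_b^2}=\sum_{b,e}f_{abe}^2\,\frac{m_a^4-(m_b^2-m_e^2)^2}{m_b^2m_e^2}.
\end{equation}
Choose $a$ to be the heaviest colour for which some $f_{abe}\neq0$. Then $|m_b^2-m_e^2|<m_a^2$ in every contributing term, so \eqref{ric} is positive. Hence $\kappa_{ab}>0$ for some $b$. This argument works in any orthonormal basis of mass eigenstates.

\emph{Step 3: the relevant $g^r_{ab}$ are physical.} Fix a generic momentum $\bar p$ of mass $M_r$ and put $V_r=V(\bar p)\cap\mathfrak s_r$. Let two vector bosons $a,b$ scatter into a vector boson $c$ and a particle of momentum $\bar p$. By (P2) and (P3), the state of the last particle lies in $V(\bar p)$. So does its spin one part, by (P3). The rest lies in $\mathfrak s_r$, and hence in $V_r$.

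Therefore, if $X\in\mathfrak s_r$ is orthogonal to $V_r$, the amplitude for $a+b\to c+X$ vanishes. By Lorentz invariance it vanishes for all physical values of $s$ and $t$.

Give the bosons $a$ and $c$ the unit polarization $\zeta$ normal to the scattering plane. Give $b$ a polarization $\eps$ orthogonal to $\zeta$. The amplitude then has the form
\[
F_1(s,t)\,\eps\cdot p_1+F_3(s,t)\,\eps\cdot p_3
\]
with rational functions $F_1$ and $F_3$. At generic physical momenta, $\eps\cdot p_1$ and $\eps\cdot p_3$ are independent. So $F_1$ vanishes identically.

Only the $s$-channel diagrams give poles of $F_1$ at fixed values of $s$. Since $\eps_1\cdot\eps_2=0$ and $J_{12}=-2(\eps\cdot p_1)\zeta$ with $\zeta\cdot q=0$, only vector bosons are exchanged in them. The residue at $s=m^2$ is thus a nonzero multiple of $\sum_{e:\,m_e=m}f_{abe}\ip{X}{g^r_{ec}}$. It vanishes for all $X$ orthogonal to $V_r$, and the form on $\mathfrak s_r$ is nondegenerate. Hence
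\begin{equation}\label{inV}
\sum_{e:\,m_e=m}f_{abe}\,g^r_{ec}\in V_r\qquad\text{for all }a,b,c,m .
\end{equation}

Let $\mathfrak n$ be the subspace of colour space spanned by the vectors with components $f_{abe}\,\delta_{m_e,m}$, for all $a,b,m$. It is invariant under the mass matrix. We can therefore choose the orthonormal mass eigenbasis so that each basis vector lies in $\mathfrak n$ or in $\mathfrak n^\perp$. Then $f_{abe}=0$ unless all three colours belong to $\mathfrak n$. By \eqref{inV}, $g^r_{ec}\in V_r$ whenever $e$ belongs to $\mathfrak n$.

\emph{Step 4: conclusion.} In this basis choose $a,b$ with $\kappa_{ab}>0$. Both belong to $\mathfrak n$, so $g^r_{aa}$, $g^r_{bb}$ and $g^r_{ab}$ lie in the nonnegative space $V_r$. The Schwarz inequality and \eqref{sum} give
\begin{equation}
\sum_r\|g^r_{aa}\|\,\|g^r_{bb}\|\ \ge\ \kappa_{ab}+\sum_r\|g^r_{ab}\|^2\ >\ 0 .
\end{equation}
So some $g^r_{aa}$ is a physical spin zero state of positive norm. Its coupling to two bosons of colour $a$ is $\|g^r_{aa}\|\ne0$.
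\end{proof}

Theorem 2 assumes that all spin one particles are physical. The following consequence of Theorem 1 allows unphysical fields of any spin. It also measures how far from renormalizable a theory without the scalar must be.

\begin{corollary}
Let a theory with any field content satisfy {\rm(R2)}, {\rm(P1)} and {\rm(P2)}. Suppose its physical states include pairs of vector bosons whose four-particle tree amplitude is the massive Yang-Mills amplitude $\cM_P$, with $f\neq0$. Then it has a cubic vertex of dimension at least five or a quartic vertex of dimension at least six.
\end{corollary}

\begin{proof}
Let $D_3$ and $D_4$ be the largest dimensions of cubic and quartic vertices. For $n=4$, the bound \eqref{pc} holds with an extra factor $E^\omega$, where $\omega=\max(2D_3-8,\,D_4-4)$. The proof of Theorem 1 then bounds the physical amplitudes by $CE^\omega$. By \eqref{MP} and Step 2, $\omega\ge2$.
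\end{proof}

The bound $\omega\geq2$ is attained by the non-abelian St\"uckelberg model, which has $D_3=4$ and $D_4=6$.

\section{Arbitrary invariant subspaces}

So far the physical states have been selected separately at each momentum configuration. One might hope to escape Theorem 2 with a rule that mixes different momenta. We now show that, for propagators of the type used in \cite{MS}, no such rule avoids the sum rule.

Consider a massive Yang-Mills model with vectors and scalars of dimension one only. Let the propagators be $\delta_{ab}\eta_{\mu\nu}/(p^2+m_a^2)$ for the vectors and constant multiples of $1/(p^2+M_r^2)$ for the scalars, with no vector-scalar mixing. Let all masses be positive, and the largest less than twice the smallest, so that all particles are stable.

Multiply the cubic vertices by $g$ and the quartic ones by $g^2$, and renormalize masses and fields on shell. Then
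\begin{equation}\label{S}
S=1+ig^2T+O(g^3),
\end{equation}
where $T$ maps two-particle states to two-particle states by the tree amplitude. States are formal power series in $g$, and subspaces are closed under multiplication by such series. A subspace is nonnegative if the first nonzero coefficient of every nonzero $\ip vv$ is positive.

\begin{theorem}
Suppose that some nonnegative subspace $V$ of the Fock space is mapped into itself by $S$ and contains, up to terms $O(g)$, every wave packet of two vector bosons. Then the sum rule \eqref{sum} holds. In particular, the tree amplitude of four vector bosons has a spin zero pole.
\end{theorem}

\begin{proof}
Let $\psi$ and $\chi$ be such wave packets. By \eqref{S}, $V$ contains a vector $g^{2j}(T^j\psi+O(g))$ for every $j\ge0$. Multiply by powers of $g$, form linear combinations, and take the lowest order of the norm. This shows that the span of $\chi$ and all the $T^j\psi$ is nonnegative. Since $T$ conserves the total momentum and its kernel is continuous, we may let the spread in total momentum tend to zero. The same statement then holds at fixed total momentum $(E,\vec0)$.

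At this total momentum, a two-particle state is a function of a direction $\hat k\in S^2$, with finitely many components labelled by Cartesian field indices. Let $\|\cdot\|_0$ be the ordinary positive $L^2$ norm of these components. The indefinite form is bounded with respect to $\|\cdot\|_0$. The kernel of $T$ is $\Gamma$, up to bounded constant matrices and phase space factors.

Let $\vec p=|\vec p\,|\hat k$ and $\vec p\,'=|\vec p\,'|\hat k'$ be the initial and final spatial momenta of the first particle. Its energy changes by $O(E^{-1})$, so
\[
M_r^2-t\ \ge\ M_r^2+|\vec p\,||\vec p\,'|\,|\hat k-\hat k'|^2-O(E^{-2}).
\]
The same holds for $u$ with $\hat k'\to-\hat k'$. The numerators of the exchange diagrams are $O(E^2)$, and the $s$-channel and contact diagrams are $O(1)$. For large $E$ we therefore have
\begin{equation}
|\Gamma(\hat k',\hat k)|\le\sum_\pm\frac{CE^2}{1+E^2|\hat k\pm\hat k'|^2}.
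\end{equation}
The integral of the right-hand side over either direction is $O(\log E)$. Schur's test gives $\|T\|_0\le C\log E$.

Now use the iteration of \cite{KL}. For $\|\psi\|=1$, the Schwarz inequality gives $\|T^j\psi\|^2=\ip{\psi}{T^{2j}\psi}\le\|T^{2j}\psi\|$. Hence
\begin{equation}
\|T\psi\|\le\|T^{2^j}\psi\|^{2^{-j}}\le\big(C\|\psi\|_0\big)^{2^{-j}}\,\|T\|_0\ \longrightarrow\ \|T\|_0\qquad(j\to\infty).
\end{equation}
The large polarization vectors enter only through $\|\psi\|_0$, which has dropped out. Thus $|\ip{\chi}{T\psi}|\le C\log E$ for normalized $\psi$ and $\chi$.

Take longitudinal bosons of colours $a,b$. Let $\psi$ and $\chi$ have fixed positive angular profiles, supported in small caps around two directions that are neither equal nor opposite. The expansions in Step 1 of Theorem 2 are uniform on these caps. A term of order $E^2$ or higher would survive the averaging for a suitable choice of caps, contradicting the logarithmic bound. So the polynomial parts of $\rho_{ab,ab}$ and $\rho_{aa,bb}$ vanish, and so does the bracket in \eqref{Mfull}. This is \eqref{sum}.

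Since some $\kappa_{ab}$ is positive, $\rho_{aa,bb}$ or $\rho_{ab,ab}$ has a pole.
\end{proof}

For example, take the Curci-Ferrari model in Feynman gauge and add any scalars and ghosts within the stated mass range, with no coupling $\phi A\cdot A$. All $g^r_{ab}$ then vanish. So this model has no invariant nonnegative subspace of any kind that contains the states of two vector bosons.

\section{Conclusions}

We have shown that renormalizability, together with a physical state condition that is nonnegative and preserved by scattering, implies tree unitarity for every number of particles. The bound that is assumed in \cite{LS,CLT} thus holds whatever the charges and the unphysical fields are. Likewise, the necessity of a physical scalar, found in \cite{Scharf,DS} for one nilpotent charge, depends neither on that charge nor on nilpotency.

This settles the question of \cite{MS} in perturbation theory. Suppose that \eqref{ph}, imposed on the asymptotic states of a massive Yang-Mills model, is preserved by $S$, has no negative norms and leaves the vector bosons physical. Then (P1)--(P3) hold, and by Theorem 2 a scalar of positive norm survives the projection. No choice of additional scalars, ghosts, masses or renormalizable couplings changes this, for the Curci-Ferrari model or any other. The free theory of \cite{MS} is not affected, since there $f=0$. Higgs models show that the hypotheses can be met once the scalar is admitted. A polynomial Lagrangian without the scalar also exists \cite{DHN}, but it has vertices of higher dimension, as the Corollary requires.

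Three limitations should be stated. First, the results are perturbative, and do not concern theories whose asymptotic particles differ from those of the free Lagrangian. Second, (R2) excludes double and complex poles. Third, we have used an invariant subspace, as BRST methods do. One could instead require only that the $S$-matrix be unitary after projection onto the vector boson states. This condition is weaker \cite{DS}, and our proofs do not cover it.

\end{document}
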